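# Global convergence under nonconvex constraints: concavity at the minimizer suffices

Claude

*Autonomous unpublished manuscript*

### Abstract

Barber and Ha proved that projected gradient descent over a nonconvex set converges linearly when it starts near the minimizer. Their theorem requires a norm compatibility condition, and a bound on the set's concavity throughout a neighborhood. We remove the initialization and norm compatibility conditions, and bound the concavity only at the minimizer. Our method couples $m$ copies of projected gradient descent, and needs restricted strong convexity and smoothness on averages of $m$ feasible points. If $\kappa$ is the condition number and $c_0$ is the margin in the concavity bound, it converges linearly from every feasible point whenever $\kappa<1+mc_0$. This threshold is exact: above it, every first-order method needs exponentially many queries in the worst case. A variant reaches accuracy $\epsilon$ with $\widetilde O(\sqrt{\kappa/c_0}\log(1/\epsilon))$ gradients and $\widetilde O((\kappa/c_0)\log(1/\epsilon))$ projections.

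## 1 Introduction

Rank constraints, sparsity constraints and orthogonality constraints all lead to problems of the form
$$\widehat x\in\arg\min_{x\in\mathcal C}g(x),$$
where $\mathcal C\subset\mathbb R^d$ is closed and nonconvex, but easy to project onto. Barber and Ha [5] gave a general theory for these problems, based on *local concavity coefficients* $\gamma_x(\mathcal C)$. Their main convergence theorem is local. It applies in a ball around $\widehat x$ on which the concavity of $\mathcal C$, multiplied by the size of the gradient and by a norm compatibility constant, is outweighed by the convexity of $g$. They also show that, without a condition of this kind, projected gradient descent can be trapped.

We ask whether such traps are a property of the problem or only of the algorithm. If the concavity bound is known at the single point $\widehat x$, can $\widehat x$ be found from an arbitrary start using only gradients and projections?

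Our contributions are as follows.

- **Global linear convergence.** A coupled version of projected gradient descent converges linearly from any feasible point, using one gradient and one projection per step (Theorem 1). Its rate has the same order as the local rate in [5]. Apart from closedness, the only condition on $\mathcal C$ is at $\widehat x$.

- **An exact threshold.** In exchange, the convexity and smoothness conditions on $g$ must hold on averages of $m>(\kappa-1)/c_0$ feasible points, rather than on feasible points near $\widehat x$. For any smaller $m$, no first-order method has a dimension-free global guarantee (Theorem 2). Even with $m=1$, norm compatibility is unnecessary for local convergence (Proposition 1).

- **Acceleration.** The number of gradients can be reduced from order $\kappa/c_0$ to order $\sqrt{\kappa/c_0}$, up to logarithms and still from any start (Theorem 3). The number of projections cannot be reduced in this way (Proposition 2).

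## 2 Concavity coefficients and averaged constraint sets

Throughout, $g$ is differentiable, $\mathcal C$ is closed and nonempty, and $P_{\mathcal C}(z)$ is any Euclidean projection of $z$ onto $\mathcal C$. Fix a norm $\|\cdot\|$ with dual $\|\cdot\|^*$.

Following [5], set $\gamma_x(\mathcal C)=\infty$ if $P_{\mathcal C}$ is not continuous on any neighborhood of $x\in\mathcal C$. Otherwise, $\gamma_x(\mathcal C)$ is the least constant such that
$$\langle y-x,z-x\rangle\le\gamma_x(\mathcal C)\|z-x\|^*\|y-x\|_2^2\quad\text{whenever }y\in\mathcal C,\ P_{\mathcal C}(z)=x.\tag{1}$$
We use two results from [5, Lemma 2 and Theorem 2]. The map $x\mapsto\gamma_x(\mathcal C)$ is upper semi-continuous, and if $\gamma_{\widehat x}(\mathcal C)<\infty$, then
$$\langle\nabla g(\widehat x),y-\widehat x\rangle\ge-\gamma_{\widehat x}(\mathcal C)\|\nabla g(\widehat x)\|^*\|y-\widehat x\|_2^2\quad\text{for all }y\in\mathcal C.\tag{2}$$

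For an integer $m\ge1$, define
$$\mathcal C_m=\Big\{\tfrac1m(y_1+\dots+y_m):\ y_1,\dots,y_m\in\mathcal C\Big\}.$$
Then $\mathcal C=\mathcal C_1\subseteq\mathcal C_m\subseteq\operatorname{conv}(\mathcal C)$. For example, if $\mathcal C$ is the set of matrices of rank at most $r$, then $\mathcal C_m$ is the set of matrices of rank at most $mr$.

## 3 Global convergence of coupled projected gradient descent

The method keeps $m$ feasible points $y_{t,1},\dots,y_{t,m}$, all initialized at some $x_0\in\mathcal C$, and their mean $x_t$. At step $t$ it draws $i$ uniformly from $\{1,\dots,m\}$ and sets
$$y_{t+1,i}=P_{\mathcal C}\Big(y_{t,i}-\eta\big[\nabla g(x_t)+\alpha(y_{t,i}-x_t)\big]\Big),\qquad\frac1\eta=\alpha+\frac{\beta-\alpha}{m}.\tag{3}$$
The other points are unchanged, and $\alpha,\beta$ are the constants in (4) below. For $m=1$, this is projected gradient descent with step size $1/\beta$.

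Each point carries weight only $1/m$ in the mean, so it can safely take a step of size close to $1/\alpha$. These long steps let it leave spurious stationary points. The term $\alpha(y_{t,i}-x_t)$ pulls the points together, so that their mean approaches $\mathcal C$.

### 3.1 Assumptions

**Assumptions on $g$.** For some $0<\alpha\le\beta$ and $\varepsilon_g\ge0$, we assume restricted strong convexity and smoothness on $\mathcal C_m$. That is, for all $x,y\in\mathcal C_m$,
$$\frac\alpha2\|y-x\|_2^2-\frac\alpha2\varepsilon_g^2\ \le\ g(y)-g(x)-\langle\nabla g(x),y-x\rangle\ \le\ \frac\beta2\|y-x\|_2^2+\frac\alpha2\varepsilon_g^2.\tag{4}$$
Write $\kappa=\beta/\alpha$.

In two common cases the constants do not depend on $m$. The first is when $g$ is strongly convex and smooth. The second is when the inequalities hold with a tolerance $\tau\|y-x\|^2$ on a ball $\{\|x\|\le R\}\supseteq\mathcal C$, as in [1, 18]. Then (4) holds for every $m$ with $\alpha\varepsilon_g^2=8\tau R^2$.

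**Assumption at the minimizer.** For some $c_0\in(0,1]$, we assume
$$\langle\nabla g(\widehat x),y-\widehat x\rangle\ge-\frac{(1-c_0)\alpha}2\|y-\widehat x\|_2^2\quad\text{for all }y\in\mathcal C.\tag{5}$$
By (2), this holds if, for some choice of norm, $\gamma_{\widehat x}(\mathcal C)$ is finite and
$$2\gamma_{\widehat x}(\mathcal C)\|\nabla g(\widehat x)\|^*\le(1-c_0)\alpha.\tag{6}$$
It also holds with $c_0=1$ when $\nabla g(\widehat x)=0$, even if $\gamma_{\widehat x}(\mathcal C)=\infty$.

### 3.2 Convergence guarantee

**Theorem 1.** *Assume (4) and (5), and suppose that $\kappa<1+mc_0$. Let $\zeta=1-\frac{\kappa-1}{mc_0}\in(0,1]$. For every $x_0\in\mathcal C$ and $t\ge0$, algorithm (3) satisfies*
$$\mathbb E\Big[\frac1m\sum_{i=1}^m\|y_{t,i}-\widehat x\|_2^2\Big]\le\Big(1-\frac\zeta m\Big)^t\,\frac{2\big(g(x_0)-g(\widehat x)\big)}{c_0\alpha}+\frac{(m+2)\,\varepsilon_g^2}{\zeta c_0}.$$
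*For $m=\max\{1,\lceil2(\kappa-1)/c_0\rceil\}$, the contraction factor is at most $1-c_0/(4\kappa)$.*

By symmetry, the same bound holds for the single feasible point $y_{t,1}$. By convexity, it holds for $x_t$. The term in $\varepsilon_g$ carries a factor of $m$, which we remove in Section 4.

### 3.3 Comparison to related work

**The local theorem.** Theorem 3 of [5] assumes (4) on $\mathcal C\cap\mathbb B_2(\widehat x,\rho)$. It also assumes the norm compatibility condition $\|z-P_{\mathcal C}(z)\|^*\le\phi\min_{x\in\mathcal C}\|z-x\|^*$ for all $z$, with $\phi\ge1$, and
$$2\phi\max_{x,x'\in\mathcal C\cap\mathbb B_2(\widehat x,\rho)}\gamma_x(\mathcal C)\|\nabla g(x')\|^*\le(1-c_0)\alpha.\tag{7}$$
If $\|x_0-\widehat x\|_2<\rho$ and $1.5\varepsilon_g^2<c_0\rho^2$, it shows that projected gradient descent with step size $1/\beta$ satisfies
$$\|x_t-\widehat x\|_2^2\le\Big(1-\frac{2c_0}{\kappa+1}\Big)^t\|x_0-\widehat x\|_2^2+\frac{1.5\varepsilon_g^2}{c_0}.\tag{8}$$
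Our condition (6) is (7) with $\phi=1$ and $\rho=0$, and our conclusion holds for every $x_0$.

**Global results for sparsity and rank.** Projected gradient descent under a rank constraint is known to succeed globally in a near-isometric regime with $\kappa<2$ [11, 20]. This corresponds to the case $m=1$ of Theorem 1.

For larger $\kappa$, thresholding methods can use a relaxed sparsity or rank to match the objective value of $\widehat x$ [4, 12, 17]. See [15] for a conditional hardness result on the relaxation required. When $\nabla g(\widehat x)\ne0$, those guarantees do not give convergence to $\widehat x$. We quantify the difference in Section 5.1.

**Averaging methods.** Algorithm (3) is closest to two Frank–Wolfe variants. Garber [9] updates a randomly chosen rank-one component of the iterate by a regularized step. Allen-Zhu, Hazan, Hu and Li [2] average long rank-constrained steps, and obtain linear convergence for a convex problem whose solution has low rank. See also [10].

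Those methods solve convex problems. In our notation, $\widehat x$ is stationary over $\operatorname{conv}(\mathcal C)$ exactly when (5) holds with $c_0=1$. The coupling term in (3), which resembles elastic averaging [21], lets us treat all $c_0>0$, where the minimizers over $\mathcal C$ and $\operatorname{conv}(\mathcal C)$ can differ.

**Convexification.** The convexifying effect of averaging is classical [3]. Bonnans et al. [6] use it to obtain a gap of order $1/m$ and a sublinear algorithm. Our potential function is a finite version of the convex envelope of a quadratic plus a nonconvex term [7, 14]. For sparse ridge-penalized problems, Liu et al. [16] identify a condition like (6) as the criterion for strong duality, and prove sublinear rates for a dual method. Theorem 1 adds linear convergence for arbitrary closed sets, with no relaxation gap at an explicit finite $m$.

### 3.4 The threshold and the role of initialization

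The condition $\kappa<1+mc_0$ cannot be weakened, for any algorithm.

**Theorem 2.** *Fix $m\ge1$, $c_0\in(0,1]$ and $\beta>(1+mc_0)\alpha>0$. There is $c>0$ such that, for all large $d$, there exist a norm on $\mathbb R^d$, a set $\mathcal C$ of $N\ge e^{cd}$ Euclidean unit vectors, and smooth functions $(g_v)_{v\in\mathcal C}$ with the following properties.*

1. *Each $g_v$ has unique minimizer $\widehat x=v$ over $\mathcal C$ and varies by at most $\beta/2$ on $\mathcal C$. It satisfies (6), and satisfies (4) with $\varepsilon_g=0$.*
2. *Let $v$ be uniform on $\mathcal C$. Consider any randomized algorithm that knows $\mathcal C$ and evaluates $(g_v,\nabla g_v)$ at $T$ points of $\mathbb R^d$. Its output is within Euclidean distance $1/2$ of $v$ with probability at most $(mT+1)/N$.*

*If $\beta=(1+mc_0)\alpha$, the same statements hold with $N=d$.*

Thus (4) and (6) give a dimension-free global guarantee if and only if $\kappa<1+mc_0$.

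In particular, if (4) is assumed only on $\mathcal C$, a good start is needed in general once $\kappa\ge1+c_0$. Norm compatibility can still be dropped in that setting.

**Proposition 1.** *Let $\nabla g$ be continuous, and let the inequalities (4) hold on $\mathcal C\cap\mathbb B_2(\widehat x,R)$ for some $R>0$. Suppose that $\gamma_{\widehat x}(\mathcal C)<\infty$ and that (6) holds strictly. Then there is $\rho>0$ such that projected gradient descent with step size $1/\beta$ satisfies (8) whenever $x_0\in\mathcal C$, $\|x_0-\widehat x\|_2<\rho$ and $1.5\varepsilon_g^2<c_0\rho^2$.*

This closes the gap of a factor $\phi$ between the sufficient condition for local convergence in [5] and the obstruction in [5, Lemma 5].

## 4 Convergence analysis using fewer gradients

We now update $K$ of the $m$ points for each gradient. The scheme combines Nesterov's acceleration [19] with an inner loop that reuses one gradient, an idea taken from conditional gradient sliding [13].

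Let $\theta=K/m$ and $M=12\beta\theta$. The state consists of $y_1,\dots,y_m\in\mathcal C$, $q\in\mathcal C_K$ and $u\in\mathbb R^d$, all initialized at $x_0\in\mathcal C$. One iteration has three steps.

1. Draw a uniformly random set $I\subseteq\{1,\dots,m\}$ of size $K$. Evaluate $\nabla g$ at $w=\frac1m\sum_{i\notin I}y_i+\theta q\in\mathcal C_m$.
2. Set $z_0=u$. For $k=0,\dots,K-1$, compute
$$p_k=P_{\mathcal C}\Big(w-\tfrac1\alpha\big[\nabla g(w)+M(z_k-u)\big]\Big),\qquad z_{k+1}=z_k+\tfrac1K(p_k-z_k).$$
3. Replace $(y_i)_{i\in I}$ by $p_0,\dots,p_{K-1}$. Set $q\leftarrow\frac1K\sum_{k<K}p_k$ and $u\leftarrow\frac1K\sum_{k<K}z_k$.

**Theorem 3.** *Assume (4) and (5), with $m\ge200\kappa/c_0$ and $\sqrt m\le K\le m$. For every $x_0\in\mathcal C$, the value $u_t$ of $u$ after $t$ iterations satisfies*
$$\mathbb E\|u_t-\widehat x\|_2^2\le\frac2{\theta^2}\Big(1-\frac1{2K}\Big)^t\|x_0-\widehat x\|_2^2+\frac{m}{\kappa\theta}\,\varepsilon_g^2.$$

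The feasible point $P_{\mathcal C}(u_t)$ is at most twice as far from $\widehat x$ as $u_t$ is. With $m=\lceil200\kappa/c_0\rceil$, the two extreme choices of $K$ give the following.

- **$K=m$.** The method is deterministic, and its error term is at most $201\varepsilon_g^2/c_0$. Up to constants, this is the bound (8) from every starting point, at a cost of $m$ projections per gradient.

- **$K=\lceil\sqrt m\rceil$.** If $\varepsilon_g=0$, reducing the expected squared error by a factor $\epsilon$ takes $O\big(\sqrt{\kappa/c_0}\,\log\frac{m}{\epsilon}\big)$ gradients and $O\big(\frac\kappa{c_0}\log\frac m\epsilon\big)$ projections. The factor $\sqrt\kappa$ is the optimal one for unconstrained convex problems [19]. If $\varepsilon_g>0$, the error term grows by a factor of order $\sqrt{\kappa/c_0}$, as is usual for accelerated methods [8].

The projection count cannot be accelerated.

**Proposition 2.** *Let $c_0\in(0,1)$ and $N=\lfloor\frac{\kappa-1}{4c_0}\rfloor\ge1$. In each large even dimension $d$, there are a quadratic $g$ with Hessian eigenvalues $\alpha,\beta$ and a random closed set $\mathcal C$ satisfying (5), with $\|\widehat x\|_2=1$, such that the following holds. Any randomized algorithm that knows $g$, and accesses $\mathcal C$ through $N$ projections, outputs a point within distance $1/2$ of $\widehat x$ with probability tending to $0$ as $d\to\infty$.*

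## 5 Examples

### 5.1 Low rank optimization

Let $\mathcal C=\{X:\operatorname{rank}(X)\le r\}$. With the nuclear norm, $\gamma_X(\mathcal C)=1/(2\sigma_r(X))$ [5, Lemma 7]. Condition (6) therefore becomes
$$\|\nabla g(\widehat X)\|_{\rm sp}\le(1-c_0)\,\alpha\,\sigma_r(\widehat X).\tag{9}$$
Suppose that (9) holds, and that (4) holds at rank $mr$ for some $m>(\kappa-1)/c_0$. Then Theorem 1 gives linear convergence to $\widehat X$ from any start, including $X_0=0$. Each step uses one rank-$r$ singular value decomposition.

For comparison, suppose a relaxed-rank method returns $X$ of rank $O(\kappa r)$ with $g(X)\le g(\widehat X)$, and take $\varepsilon_g=0$. Restricted strong convexity gives
$$\|X-\widehat X\|_F\lesssim\sqrt{\kappa r}\,\|\nabla g(\widehat X)\|_{\rm sp}/\alpha.$$
For this bound to certify a warm start within distance $\sigma_r(\widehat X)$, the gradient must be smaller than in (9) by a factor of order $\sqrt{\kappa r}$.

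### 5.2 Sparsity

**Lemma 1.** *Condition (5) holds in each of the following cases.*

*(a) $\mathcal C$ is the set of $k$-sparse vectors, $\widehat x$ has $k$ nonzero entries with smallest magnitude $\widehat x_{\min}$, and $\|\nabla g(\widehat x)\|_\infty\le(1-c_0)\alpha\,\widehat x_{\min}$.*

*(b) $\mathcal C=\{x:\mathrm{Pen}(x)\le c\}$, where $f=\mathrm{Pen}+\frac\nu2\|\cdot\|_2^2$ is convex and $\mathrm{Pen}(\widehat x)=c$. Moreover, $-\nabla g(\widehat x)\in\lambda(\partial f(\widehat x)-\nu\widehat x)$ for a multiplier $\lambda\ge0$ with $\lambda\nu\le(1-c_0)\alpha$.*

Part (b) covers the SCAD, MCP and log-$\ell_1$ constraints. Loh and Wainwright [18] solve the penalized problem from any start when $\lambda\nu\lesssim\alpha$, whereas [5, Section 5.2.1] observes that projected gradient descent on the constrained problem appears to need a good start. By Lemma 1 and Theorem 1, the constrained problem can also be solved from any start when $\lambda\nu<\alpha$.

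## 6 Discussion

A concavity bound at the minimizer alone gives global linear convergence, provided that $g$ is well conditioned on averages of more than $(\kappa-1)/c_0$ feasible points. Theorem 2 shows that this proviso cannot be dropped for general constraint sets, although particular sets may allow smaller $m$. Our methods use exact projections and known values of $\alpha$, $\beta$ and $c_0$. We have not treated adaptive tuning, or the approximate projections of [5, Section 4].

## A Proofs of convergence results

In the appendices, $|\cdot|$ denotes the Euclidean norm, $\delta=\alpha\varepsilon_g^2/2$ and $\mu=c_0\alpha$. A superscript $+$ marks the value after one iteration.

All the algorithms commute with translations, so in Appendix A we take $\widehat x=0$. Then $0\in\mathcal C$, and (5) reads
$$\psi(y):=\langle\nabla g(0),y\rangle+\tfrac\alpha2|y|^2\ge\tfrac\mu2|y|^2\quad\text{for all }y\in\mathcal C.\tag{10}$$
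For points $y_1,\dots,y_m\in\mathcal C$ with mean $x$, write
$$S=\frac1m\sum_i|y_i|^2,\qquad V=\frac1m\sum_i|y_i-x|^2=S-|x|^2.$$

### A.1 Proof of Theorem 1

Define the potential
$$F=g(x)-g(0)+\tfrac\alpha2V+\delta.$$
By the lower bound in (4) and by (10),
$$F\ge\langle\nabla g(0),x\rangle+\tfrac\alpha2(|x|^2+V)=\frac1m\sum_i\psi(y_i)\ge\tfrac\mu2S.\tag{11}$$

Suppose we replace $y_i$ by $p\in\mathcal C$. The mean stays in $\mathcal C_m$ and moves by $(p-y_i)/m$, while $V$ changes by
$$\tfrac2m\langle y_i-x,p-y_i\rangle+\tfrac1m\big(1-\tfrac1m\big)|p-y_i|^2.$$
By the upper bound in (4), $F$ increases by at most $\frac1mQ_i(p)+\delta$, where
$$Q_i(p)=\langle\nabla g(x)+\alpha(y_i-x),p-y_i\rangle+\tfrac1{2\eta}|p-y_i|^2.$$
Update (3) minimizes $Q_i$ over $\mathcal C$, so it achieves a value at most $Q_i(0)$.

We have $\frac1m\sum_i\langle y_i-x,y_i\rangle=V$, and therefore
$$\begin{aligned}
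\frac1m\sum_iQ_i(0)&=-\langle\nabla g(x),x\rangle-\alpha V+\frac S{2\eta}\\
&\le g(0)-g(x)-\frac\alpha2|x|^2+\delta-\alpha V+\frac\alpha2S+\frac{\beta-\alpha}{2m}S\\
&=-F+2\delta+\frac{\beta-\alpha}{2m}S\\
&\le-\zeta F+2\delta.
\end{aligned}$$
The first inequality is the lower bound in (4). The second uses (11) and $\frac{\beta-\alpha}{m\mu}=1-\zeta$.

Conditionally on the current state, it follows that
$$\mathbb EF^+\le\Big(1-\frac\zeta m\Big)F+\Big(1+\frac2m\Big)\delta.$$
The fixed point of this recursion is $(m+2)\delta/\zeta\ge\delta$, and $F_0=g(x_0)-g(0)+\delta$. Hence
$$\mathbb EF_t\le\Big(1-\frac\zeta m\Big)^t\big(g(x_0)-g(0)\big)+\frac{(m+2)\delta}\zeta.$$
Applying (11) gives the claimed bound. For the stated choice of $m$, we have $\zeta\ge1/2$ and $m\le2\kappa/c_0$, which gives the contraction factor. ∎

### A.2 Proof of Theorem 3

Set $b=M/K=12\beta/m$. The hypotheses give $\mu\ge16b$, $b\le\beta/2$, $K\ge15$ and $\theta\ge1/K$.

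Let $h=g-g(0)-\psi$, so that $h(0)=0$ and $\nabla h(0)=0$. Write $\ell_v(v')=h(v)+\langle\nabla h(v),v'-v\rangle$. By (4),
$$\ell_v(v')-\delta\le h(v')\le\ell_v(v')+\tfrac\beta2|v'-v|^2+\delta\quad\text{for all }v,v'\in\mathcal C_m.\tag{12}$$
In particular, $h\ge-\delta$ on $\mathcal C_m$.

We analyze one iteration, conditionally on the current state. Sums over $k$ run from $0$ to $K-1$. Put $P=\frac1K\sum_k|p_k|^2$ and $e=|q-u|^2$.

**Step 1: the inner loop.** With $\omega=1-1/K$,
$$|z_{k+1}|^2=\omega|z_k|^2+\tfrac1K|p_k|^2-\tfrac\omega K|p_k-z_k|^2.$$
Summing over $k$ and using $\omega\ge1/2$ gives
$$\frac1{2K}\sum_k|p_k-z_k|^2\le|u|^2+P.\tag{13}$$
The same identity gives $|z_k|^2\le\omega^k|u|^2+\frac1K\sum_{j<k}\omega^{k-1-j}|p_j|^2$. Since $\frac1K\sum_k\omega^k=1-\omega^K\le3/4$, Jensen's inequality yields
$$|u^+|^2\le\tfrac34(|u|^2+P).\tag{14}$$

Let $d_k=z_k-u$. Then $d_0=0$, the mean of $d_0,\dots,d_{K-1}$ is $u^+-u$, and
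$$p_k=u+d_k+K(d_{k+1}-d_k).$$
Averaging this identity gives $q^+=u^++d_K$, so $e^+=|d_K|^2$. Taking its inner product with $d_k$ and averaging gives
$$\begin{aligned}
\frac1K\sum_k\langle d_k,p_k\rangle&=\langle u^+-u,u\rangle+\frac1K\sum_k|d_k|^2+\frac12|d_K|^2-\frac1{2K^2}\sum_k|p_k-z_k|^2\\
&\ge\frac12\big(|u^+|^2-|u|^2+|u^+-u|^2+e^+\big)-\frac1K(|u|^2+P).
\end{aligned}$$
The inequality uses $\frac1K\sum_k|d_k|^2\ge|u^+-u|^2$ and (13).

The point $p_k$ minimizes $\psi(p)+\langle\nabla h(w)+Md_k,p\rangle$ over $\mathcal C$, and this function vanishes at $p=0$. By (10),
$$\langle\nabla h(w)+Md_k,p_k\rangle\le-8b|p_k|^2.$$
Averaging over $k$, we obtain
$$\langle\nabla h(w),q^+\rangle\le-7bP+b|u|^2-\tfrac M2\big(|u^+|^2-|u|^2+|u^+-u|^2+e^+\big).\tag{15}$$

**Step 2: a substitute for convexity along segments.** Let $Z=\frac1m\sum_{i\notin I}y_i$, which lies in $\mathcal C_m$ because $0\in\mathcal C$. We bound $\mathbb Eh(Z)$ by a sampling argument in the style of Maurey's empirical method.

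We have $\mathbb EZ=(1-\theta)x$. The variance formula for sampling without replacement gives $\mathbb E|Z-\mathbb EZ|^2\le KS/m^2$. Let $Z'$ be an independent copy of $Z$. By (12),
$$\begin{aligned}
\mathbb Eh(Z)&\le\mathbb E\,\ell_{Z'}(Z)+\tfrac\beta2\mathbb E|Z-Z'|^2+\delta\\
&\le\mathbb E\big[(1-\theta)\ell_{Z'}(x)+\theta\,\ell_{Z'}(0)\big]+\frac{\beta\theta}mS+\delta\\
&\le(1-\theta)h(x)+\frac{\theta b}{12}S+2\delta.
\end{aligned}\tag{16}$$

**Step 3: the outer update.** The new mean is $x^+=Z+\theta q^+=w+\theta(q^+-q)$. Apply the upper bound in (12) to the pair $(w,x^+)$ and the lower bound to $(w,Z)$. This gives
$$h(x^+)\le h(Z)+\theta\langle\nabla h(w),q^+\rangle+\tfrac{\beta\theta^2}2|q^+-q|^2+2\delta.$$
Also, $\frac{\beta\theta}2|q^+-q|^2\le\frac M8\big(e^++|u^+-u|^2+e\big)$. Divide the display by $\theta$, insert (15) and (16), and discard the nonpositive multiple of $|u^+-u|^2$:
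$$\mathbb E\Big[\frac{h(x^+)}\theta+\frac M2|u^+|^2+\frac{3M}8e^++7bP\Big]\le\frac{1-\theta}\theta h(x)+\frac b{12}S+\Big(\frac M2+b\Big)|u|^2+\frac M8e+\frac{4\delta}\theta.$$

Now add $8b$ times (14), and $b/\theta$ times the identity $\mathbb ES^+=(1-\theta)S+\theta\,\mathbb EP$. The terms in $P$ cancel. For the potential
$$\Phi=\frac{h(x)+\delta}\theta+\frac{bS}\theta+\Big(\frac M2+8b\Big)|u|^2+\frac{3M}8e,$$
whose four terms are nonnegative, the result is
$$\mathbb E\Phi^+\le(1-\theta)\frac{h(x)+\delta}\theta+\Big(1-\frac{11\theta}{12}\Big)\frac{bS}\theta+\Big(\frac M2+7b\Big)|u|^2+\frac M8e+\frac{5\delta}\theta.$$
The four terms contract by factors $1-\theta$, $1-\frac{11\theta}{12}$, $1-\frac2{K+16}$ and $\frac13$. Each is at most $1-\frac1{2K}$, so
$$\mathbb E\Phi^+\le\Big(1-\frac1{2K}\Big)\Phi+\frac{5\delta}\theta.$$

By (12), $\Phi_0\le(\frac\beta\theta+\frac M2+8b)|x_0|^2+\frac{2\delta}\theta$. Hence
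$$\mathbb E\Phi_t\le\Big(1-\frac1{2K}\Big)^t\Big(\frac\beta\theta+\frac M2+8b\Big)|x_0|^2+10m\delta.$$
Dividing by $\frac M2+8b\ge6\beta\theta$ proves the theorem. ∎

### A.3 Proof of Proposition 1

Let $\widehat z=-\nabla g(0)/\beta$. By (5),
$$|y-\widehat z|^2-|\widehat z|^2\ge c_0|y|^2\quad\text{for all }y\in\mathcal C.$$
If $y=P_{\mathcal C}(z)$, then also $|y-z|^2-|z|^2\le0$. Subtracting gives $|P_{\mathcal C}(z)|\le2|z-\widehat z|/c_0$.

For $x\in\mathcal C$, set
$$z=x-\nabla g(x)/\beta,\qquad x^+=P_{\mathcal C}(z),\qquad n=\beta(z-x^+).$$
As $x\to0$, we have $x^+\to0$ and $n\to-\nabla g(0)$, uniformly over the choice of projection. Since $\gamma$ is upper semi-continuous and (6) is strict, there is $\rho\in(0,R]$ such that $|x|<\rho$ implies
$$|x^+|\le R\quad\text{and}\quad2\gamma_{x^+}(\mathcal C)\|n\|^*\le(1-c_0)\alpha.$$
This replaces the use of norm compatibility. The remaining calculation follows [5].

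For $|x|<\rho$, applying (1) at $x^+$ with $y=0$ gives
$$\langle\nabla g(x)+\beta(x^+-x),x^+\rangle\le\tfrac{\alpha-\mu}2|x^+|^2.$$
By (4) and (10),
$$\tfrac\mu2|x^+|^2-\delta\le g(x^+)-g(0)\le\langle\nabla g(x),x^+\rangle+\tfrac\beta2|x^+-x|^2-\tfrac\alpha2|x|^2+2\delta.$$
Combining these yields $(\beta-\alpha+2\mu)|x^+|^2\le(\beta-\alpha)|x|^2+6\delta$. Equivalently,
$$|x^+|^2\le(1-s)|x|^2+s\,\frac{1.5\varepsilon_g^2}{c_0},\qquad s=\frac{2\mu}{\beta-\alpha+2\mu}\ge\frac{2c_0}{\kappa+1}.$$
Thus $|x^+|<\rho$, and (8) follows by induction. ∎

## B Proofs of lower bounds

### B.1 Proof of Theorem 2

For small $\xi>0$, put
$$\alpha'=(1+\xi)\alpha,\quad\sigma=(1-\xi)(1-c_0)\alpha,\quad\mu'=\alpha'-\sigma,\quad\beta'=\alpha'+m\mu'.$$
Fix $\xi$ so that $\alpha<\alpha'<\beta'<\beta$. The constant $\epsilon>0$ below is chosen sufficiently small, independently of $d$.

**The set.** Apply Hoeffding's inequality and a union bound to normalized random sign vectors. This gives a set $\mathcal C$ of $N=\lfloor e^{d\epsilon^2/4}\rfloor$ unit vectors with pairwise inner products in $[-\epsilon,\epsilon]$.

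Each $x\in\mathcal C_m$ can be written as $\sum_{u\in\mathcal C}w_u(x)\,u$, with weights in $\frac1m\mathbb Z_{\ge0}$ summing to $1$. For any two distinct weight vectors $w,w'$,
$$\Big|\,\big|\textstyle\sum_u(w_u-w'_u)u\big|^2-|w-w'|^2\Big|\le4\epsilon,\qquad|w-w'|^2\ge2/m^2.\tag{17}$$
For small $\epsilon$, the weights of $x$ are therefore unique.

**The functions.** Fix $v\in\mathcal C$. For $x\in\mathcal C_m$, let $x^\circ=x-w_v(x)v$. We prescribe values $G$ and gradients $H$ by
$$G(x)=\frac{\alpha'}2|x|^2+\frac{m\mu'}2|x^\circ|^2-\frac{\mu'}2w_v(x),\qquad H(x)=\begin{cases}\alpha'x+m\mu'x^\circ,&x\ne v,\\ \sigma v,&x=v.\end{cases}$$
If $w_v(x)=0$, these equal the value and gradient of $g_0=\frac{\beta'}2|\cdot|^2$.

Choose disjoint balls $B_x$ centered at the points $x\in\mathcal C_m$. Choose smooth functions $\chi_x$ supported inside $B_x$ and equal to $1$ near $x$. Neither choice depends on $v$. Define
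$$g_v(z)=g_0(z)+\sum_{x\in\mathcal C_m}\chi_x(z)\big[G(x)-g_0(x)+\langle H(x)-\nabla g_0(x),z-x\rangle\big].$$
This function has the prescribed values and gradients on $\mathcal C_m$. It agrees with $g_0$ outside those balls $B_x$ for which $w_v(x)>0$. On $\mathcal C$, it equals $\sigma/2$ at $v$ and $\beta'/2$ elsewhere.

**Condition (4).** Take distinct $x,y\in\mathcal C_m$, and set
$$\Delta=w_v(y)-w_v(x),\qquad R=\sum_{u\ne v}\big(w_u(y)-w_u(x)\big)^2.$$
Expanding $D=G(y)-G(x)-\langle H(x),y-x\rangle$ gives
$$D=\frac{\alpha'}2|y-x|^2+\frac{m\mu'}2|y^\circ-x^\circ|^2+\begin{cases}-\frac{\mu'}2\Delta-m\mu'\Delta\langle x^\circ,v\rangle,&x\ne v,\\[2pt] \frac{\mu'}2\Delta+\mu'\langle y^\circ,v\rangle,&x=v.\end{cases}$$
Thus $D$ is within $3\beta'\epsilon$ of
$$D_0=\frac{\alpha'}2(R+\Delta^2)+\frac{\mu'}2(mR\pm\Delta).$$
All weight differences are multiples of $1/m$, so
$$mR\ge\sum_{u\ne v}|w_u(y)-w_u(x)|\ge|\Delta|\quad\text{and}\quad|\Delta|\le m\Delta^2.$$
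It follows that $\alpha'(R+\Delta^2)\le2D_0\le\beta'(R+\Delta^2)$. By (17),
$$\frac{\alpha'-3\beta'm^2\epsilon}{1+2m^2\epsilon}\le\frac{2D}{|y-x|^2}\le\frac{\beta'+3\beta'm^2\epsilon}{1-2m^2\epsilon}.$$
For small $\epsilon$, this proves (4) with $\varepsilon_g=0$.

**Condition (6).** Take the norm whose dual is
$$\|z\|^*=\max_{y,y'\in\mathcal C}\langle z,y-y'\rangle+\epsilon|z|.$$
The projection is constant near the isolated point $v$. For $y\in\mathcal C\setminus\{v\}$, we have $\langle y-v,z-v\rangle\le\|z-v\|^*$ and $|y-v|^2\ge2(1-\epsilon)$. Hence $\gamma_v(\mathcal C)\le\frac1{2(1-\epsilon)}$. Since $\|v\|^*\le1+2\epsilon$, for small $\epsilon$ we get
$$2\gamma_v(\mathcal C)\|\nabla g_v(v)\|^*\le\sigma\,\frac{1+2\epsilon}{1-\epsilon}\le(1-c_0)\alpha.$$

**The query bound.** Fix the algorithm's random seed and run it on $g_0$. Each query lies in at most one ball $B_x$, and $w_v(x)>0$ for at most $m$ choices of $v$. So for all but $mT$ choices of $v$, the run on $g_v$ is identical to the run on $g_0$. The output of that run is within $1/2$ of at most one point of $\mathcal C$. Averaging over the seed gives the bound $(mT+1)/N$.

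**The case of equality.** Take $\xi=\epsilon=0$, let $\mathcal C$ be the standard basis, and use the $\ell_1$ norm. Replace $H(v)$ by $\sigma(v-\frac12\mathbf 1)$. This leaves $D$ unchanged, since $\langle\mathbf 1,y-x\rangle=0$ on $\mathcal C_m$. Now $\gamma_v(\mathcal C)\le1$ and $\|H(v)\|_\infty=\sigma/2$, so (6) holds. The rest of the argument is the same. ∎

### B.2 Proof of Proposition 2

We use the standard device of hiding the instance by a random rotation. On $\mathbb R^n\times\mathbb R^n$, let $g(u,s)=\frac\beta2|u|^2+\frac\alpha2|s|^2$. Draw a uniform orthonormal frame $e_1,\dots,e_N$ in $\mathbb R^n$, and an independent uniform unit vector $f$. Define
$$\widehat x=\Big(\frac1{2N}\sum_je_j,\ \sqrt{1-\tfrac1{4N}}\,f\Big),\qquad y_j=(\rho_je_j,0),$$
$$\mathcal C=\{\widehat x,y_1,\dots,y_N\}\cup\{y:|y|\ge R\},\qquad R=1+\frac{2\beta}{(1-c_0)\alpha}.$$

We first verify (5). Since $|\widehat x|=1$ and $|\nabla g(\widehat x)|\le\beta$, it holds whenever $|y|\ge R$. If $\rho_j=1$, then $\frac12|y_j-\widehat x|^2=1-\frac1{2N}$, and
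$$\langle\nabla g(\widehat x),y_j-\widehat x\rangle+\tfrac\alpha2|y_j-\widehat x|^2=\frac{\beta-\alpha}{4N}\ge\mu>\tfrac\mu2|y_j-\widehat x|^2.$$
We can therefore fix $\frac12<\rho_1<\dots<\rho_N<1$, independently of $n$, so that (5) holds. By strong convexity, $\widehat x$ is the minimizer over $\mathcal C$.

Fix the algorithm's seed, and break ties in projections lexicographically. Consider a simulated run in which the $k$th query $z=(u,s)$ is answered by projecting onto $\{y_1,\dots,y_k\}\cup\{|y|\ge R\}$. This query depends only on $e_1,\dots,e_{k-1}$. If $|z|\ge R$, the answer is $z$, which is correct.

Suppose instead that $|z|<R$. The quantities $\langle u,e_j\rangle$ for $j\ge k$, and $\langle s,f\rangle$, have conditional second moments at most $R^2/(n-N)$. They are thus $o(1)$ in probability as $n\to\infty$. A projection maximizes $L(y)=\langle z,y\rangle-\frac12|y|^2$. With $\tau=\max\{0,\langle u,e_1\rangle,\dots,\langle u,e_{k-1}\rangle\}$, we have
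$$L(y_j)=-\tfrac12\rho_j^2+o(1)\quad\text{for }j\ge k,$$
$$L(\widehat x)\le\tfrac\tau2-\tfrac12+o(1),\qquad\max_{j\le k}L(y_j)\ge\tfrac\tau2-\tfrac12\rho_N^2-o(1).$$
With probability tending to $1$, neither $\widehat x$ nor any $y_j$ with $j>k$ is a nearest point.

A union bound over the $N$ queries shows that the simulated and true runs agree with probability tending to $1$. The simulated output is independent of $f$, so its distance from $\widehat x$ is at least $\sqrt{3/4}-o(1)$ in probability. ∎

## C Proofs for examples

*Proof of Lemma 1.* (a) Since $\widehat x$ is a minimizer, $\nabla g(\widehat x)$ vanishes on the support of $\widehat x$. Given $y\in\mathcal C$, let $J=\operatorname{supp}(y)\setminus\operatorname{supp}(\widehat x)$. Then $y$ vanishes on at least $|J|$ coordinates of $\operatorname{supp}(\widehat x)$, so
$$2\widehat x_{\min}\sum_{i\in J}|y_i|\le\sum_{i\in J}y_i^2+|J|\,\widehat x_{\min}^2\le|y-\widehat x|^2.$$
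Combining this with $\langle\nabla g(\widehat x),y-\widehat x\rangle\ge-\|\nabla g(\widehat x)\|_\infty\sum_{i\in J}|y_i|$ gives (5).

(b) Write $-\nabla g(\widehat x)=\lambda s$, where $s+\nu\widehat x\in\partial f(\widehat x)$. For $y\in\mathcal C$, convexity of $f$ gives
$$0\ge\mathrm{Pen}(y)-\mathrm{Pen}(\widehat x)\ge\langle s,y-\widehat x\rangle-\tfrac\nu2|y-\widehat x|^2.$$
Multiplying by $\lambda$ gives (5). ∎
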